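\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\WR}{\mathbf{R}}
\newcommand{\STACK}{\mathbf{Stack}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
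\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}

\title{\'Etale d\'evissage without separation hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Using a Hilbert stack of non-separated families, we prove d\'evissage for arbitrary \'etale and quasi-finite coverings of algebraic stacks. This removes the separated diagonal and flatness hypotheses from a theorem of Hall and Rydh, and uses no higher stacks. Their proper coverings are replaced by those that are universally closed with universally closed diagonal. We show that the statement with proper coverings is false. For \'etale coverings we identify what is missing from it: gerbes of prime order supported on closed substacks.
\end{abstract}
\maketitle

\section{Introduction}

\'Etale d\'evissage reduces descent along a covering of algebraic stacks to descent along a few simple kinds of coverings. Rydh established it in the representable setting \cite[Thms.~D \& 6.1]{Ryd11}, building on \cite[\S5.7]{RG}. Hall and Rydh extended it to \'etale and quasi-finite flat coverings \emph{with separated diagonal} \cite[Thm.~D$'$]{HR}, and this is the most general version that we know of. For non-separated diagonals they outlined a formulation in terms of $2$-stacks, and suggested that higher stacks are unavoidable \cite[Rems.~1.1, 5.4 \& 6.2]{HR}.

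We settle the non-separated case within ordinary algebraic stacks. D\'evissage holds for all coverings, provided that separatedness of the diagonal is also dropped from the definition of ``proper'' (Theorem~\ref{T:A}). Without this proviso it fails (Theorem~\ref{T:C}).

To state the results, let $S$ be a quasi-compact and quasi-separated algebraic stack. Let $\E$ be one of
\[
\STACK_{\mathrm{fp,\acute{e}t}/S}\subseteq \STACK_{\mathrm{fp,qff}/S}\subseteq \STACK_{\mathrm{fp,qf}/S},
\]
the full $2$-subcategories of algebraic stacks of finite presentation over $S$ that are, respectively, \'etale, quasi-finite and flat, or quasi-finite over $S$. We say that a quasi-finite morphism $f\colon U\to X$ of finite presentation is
\begin{itemize}
\item \emph{nearly proper} if $f$ and $\Delta_f$ are universally closed; and
\item a \emph{qfh covering} if, for every scheme $T$ over $X$, every specialization in $T$ (trivial ones included) is the image of a specialization in $|U\times_X T|$.
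\end{itemize}
The second notion comes from \cite{Voe,Ryd10}. It is stable under composition and base change, and it holds if $f$ is surjective and either flat or universally closed. Note that $f$ is proper if and only if it is nearly proper with separated diagonal, and finite if and only if it is nearly proper and representable.

The conditions of \cite{HR} on a full $2$-subcategory $\D\subseteq\E$ are as follows. Here $f\colon X'\to X$ denotes a morphism of $\E$.
\begin{enumerate}
\item[(D1)] For $f$ \'etale, $X\in\D$ implies $X'\in\D$.
\item[(D2)] For $f$ proper and surjective, $X'\in\D$ implies $X\in\D$.
\item[(D3)] For $f$ \'etale and an isomorphism over the reduced complement of a quasi-compact open $U\subseteq X$, the conditions $U\in\D$ and $X'\in\D$ together imply $X\in\D$.
\end{enumerate}
We write (D2$^+$) for (D2) with ``nearly proper'' in place of ``proper'', and (D2$^-$) for (D2) with ``finite'' in place of ``proper''.

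\begin{maintheorem}[Quasi-finite d\'evissage]\label{T:A}
Let $t\colon T'\to T$ be a qfh covering in $\E$, for example any \'etale or flat surjection. Let $\D\subseteq\E$ satisfy \textup{(D1)}, \textup{(D2$^+$)} and \textup{(D3)}. If $T'\in\D$, then $T\in\D$.

In place of \textup{(D2$^+$)}, it suffices to assume \textup{(D2)} if $t$ has separated diagonal, and \textup{(D2$^-$)} if $t$ is representable. If $t$ is flat, these conditions are only needed for flat $f$.
\end{maintheorem}
\begin{proof}
Apply Theorem~\ref{T:pres} to $t$. In its notation, $V\in\D$ by (D1), then $W\in\D$ by the relevant form of (D2), and then $T\in\D$ by Lemma~\ref{L:nis}.
\end{proof}

In the six $2$-categories considered in \cite{HR}, every morphism has separated diagonal, so (D2$^+$) and (D2) coincide there. Thus Theorem~\ref{T:A} extends the statement of \cite[Thm.~D$'$]{HR} to the $2$-categories with no separation condition. The class of qfh coverings cannot be enlarged (Remark~\ref{R:qfh}).

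For \'etale coverings, very few nearly proper morphisms are needed. Let $i\colon Z\to X$ be a closed immersion with quasi-compact complement, let $\ell$ be a prime, and let $Z'\to Z$ be a gerbe banded by $\Z/\ell$. We call the direct image $i_*Z'\to X$ an \emph{elementary $\ell$-gerbe}. It is \'etale and nearly proper, it restricts to $Z'$ over $Z$, and it is an isomorphism away from $Z$ (Lemma~\ref{L:push}). Consider the condition
\begin{enumerate}
\item[(D4$_\ell$)] For $f$ an elementary $\ell$-gerbe, $X'\in\D$ implies $X\in\D$.
\end{enumerate}

\begin{maintheorem}[D\'evissage by elementary gerbes]\label{T:B}
Let $t\colon T'\to T$ be a qfh covering in $\E$ with unramified diagonal; the last condition is automatic if $t$ is \'etale or $S$ lies over $\Q$. Let $\D\subseteq\E$ satisfy \textup{(D1)}, \textup{(D2$^-$)}, \textup{(D3)}, and \textup{(D4$_\ell$)} for all primes $\ell$. If $T'\in\D$, then $T\in\D$.
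\end{maintheorem}
\begin{proof}
Theorem~\ref{T:pres}(2), (D1) and (D2$^-$) give an \'etale surjection $W\to T$ with $W\in\D$. Now use Proposition~\ref{P:etale}.
\end{proof}

Our third theorem shows that the hypotheses on $\D$ in the first two are needed.

\begin{maintheorem}[Proper coverings do not suffice]\label{T:C}
Let $\ell$ be a prime. Let $\Lambda$ be either a polynomial ring $k[\pi]$ over a field of characteristic different from $\ell$, or $\Z$. There exist a smooth affine group scheme $G$ over $\Lambda$, a quasi-finite faithfully flat morphism $t\colon T'\to S=BG$ of finite presentation, and a full $2$-subcategory $\D\subseteq\STACK_{\mathrm{fp,qf}/S}$ such that
\begin{enumerate}
\item $T'\in\D$ and $S\notin\D$;
\item $\D$ satisfies \textup{(D1)}, \textup{(D2)}, \textup{(D3)}, and \textup{(D4$_{\ell'}$)} for all primes $\ell'\neq\ell$;
\item if $\Lambda=k[\pi]$, then $t$ is \'etale; and
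\item if $\Lambda=\Z$, then $X'\in\D$ implies $X\in\D$ for every \'etale surjection $X'\to X$.
\end{enumerate}
\end{maintheorem}

The proof is in Section~\ref{S:counter}. Intersecting $\D$ with $\E$, we see that the verbatim extension of \cite[Thm.~D$'$]{HR} is false for each of our three choices of $\E$, over every field. Moreover, no prime can be omitted from Theorem~\ref{T:B}, and by (4) neither can the hypothesis on the diagonal. The group $G$ has a non-reductive fiber. This is essential in characteristic zero: the verbatim extension does hold for stacks with affine stabilizers that are linearly reductive at closed points (Proposition~\ref{P:reductive}).

The plan of the proof of Theorem~\ref{T:A}, which obtains a Nisnevich covering from a Hilbert stack, is that of \cite{Ryd11,HR}. What is new is the choice of Hilbert stack, and the direct proof of its algebraicity in Sections~\ref{S:np} and~\ref{S:hilb}.

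\subsection*{Conventions}
Algebraic stacks are those of \cite{SP}. Morphisms of finite presentation are quasi-compact and quasi-separated. A morphism is quasi-finite if it is of finite type with quasi-finite diagonal and discrete fibers. It is \'etale if it is flat and locally of finite presentation with \'etale diagonal. A \emph{limit argument} means the descent of finitely presented stacks, morphisms and their standard properties through inverse limits, as in \cite[App.~B]{Ryd15}. We often use that for an \'etale morphism $Y'\to Y$ and a strictly henselian local ring $\Orb$ with residue field $\kappa$, the functor
\begin{equation}\label{E:hensel}
Y'(\Orb)\longrightarrow Y(\Orb)\times_{Y(\kappa)}Y'(\kappa)
\end{equation}
is an equivalence.

\section{Nearly proper morphisms}\label{S:np}

Recall that an \'etale morphism $Y\to X$ has a \emph{canonical factorization} $Y\to Y_1\to X$ into an \'etale gerbe and a representable \'etale morphism, compatible with base change. When $X$ is a scheme, $Y_1$ is the sheaf of isomorphism classes of $Y$. If $Y\to X$ is of finite presentation, then so are both factors. Indeed, $Y\to Y_1$ is surjective, and the open immersion $\Delta_{Y_1/X}$ pulls back to the image of the quasi-compact morphism $\Delta_{Y/X}$.

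\begin{lemma}\label{L:quot}
Let $Y\to Y_1$ be an \'etale gerbe between stacks that are quasi-finite and of finite presentation over $T$. If $Y\to T$ is proper, then $Y_1\to T$ is nearly proper.
\end{lemma}
\begin{proof}
Since $Y\to Y_1$ is surjective, $Y_1\to T$ is universally closed. In
\[
Y\to Y\times_{Y_1}Y\to Y\times_TY
\]
the first map is surjective and the composition is proper. So the second map is universally closed. It is the base change of $\Delta_{Y_1/T}$ along an \'etale surjection.
\end{proof}

The next lemma gives a local converse. It adapts to non-separated groupoids the familiar passage to the finite part of a quasi-finite groupoid (cf.~\cite{KM}).

\begin{lemma}\label{L:finite}
Let $T$ be a strictly henselian local scheme, and denote closed fibers by a subscript $0$. Let $U\to T$ be quasi-finite and of finite presentation. There exist a groupoid $B\rightrightarrows A$ of finite and finitely presented $T$-schemes, with flat projections, and an \'etale morphism $h\colon[A/B]\to U$ of finite presentation such that $h_0$ is an isomorphism. In addition,
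\begin{enumerate}
\item if $U\to T$ is nearly proper, then $A\to U$ and $B\to A\times_UA$ are fppf coverings;
\item if $U\to T$ is nearly proper and $U_0$ is a scheme, then $U\to T$ is finite; and
\item if $U\to T$ is a qfh covering, then $A\to T$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
A quasi-compact and quasi-separated stack with quasi-finite diagonal has a quasi-finite fppf covering by an affine scheme \cite[Thm.~7.1]{Ryd11}. Let $A'\to U$ be such a covering. As $T$ is henselian, there is an open and closed subscheme $A\subseteq A'$ that is finite over $T$ and has $A_0=A'_0$.

The algebraic space $Q=A\times_UA$ is quasi-finite and of finite presentation over $T$. So $Q_0$ is a finite scheme with separably closed residue fields. Choose an \'etale surjection $Q'\to Q$ with $Q'$ affine, and one point of $Q'$ above each point of $Q_0$. The local schemes of $Q'$ at these points are open and closed in $Q'$ and finite over $T$. Let $B$ be their union. Then $B\to Q$ is \'etale and $B_0\to Q_0$ is an isomorphism.

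Every finite $T$-scheme $F$ is a disjoint union of strictly henselian local schemes whose closed points lie in $F_0$. By \eqref{E:hensel}, the map $\Hom_T(F,B)\to\Hom_T(F,Q)$ is bijective. Finite $T$-schemes are closed under fiber products, so by Yoneda's lemma the groupoid structure of $Q\rightrightarrows A$ lifts to $B\rightrightarrows A$. The projections $B\to Q\to A$ are flat. We obtain an algebraic stack $[A/B]$, proper and of finite presentation over $T$, and a morphism $h\colon[A/B]\to U$ of finite presentation. It is flat because $A\to U$ is flat. Its diagonal is \'etale because it becomes $B\to Q$ after an fppf base change. So $h$ is \'etale. Finally, $[A_0/B_0]=[A_0/Q_0]=U_0$.

For (1), note that $Q\to A\times_TA$ is a base change of $\Delta_{U/T}$. So both $U\to T$ and $Q\to T$ are closed, and every non-empty closed subset of $U$ or $Q$ meets the closed fiber. The images of $A\to U$ and $B\to Q$ are open and contain the closed fibers. Hence these maps are surjective.

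For (2), the stabilizer of $B\rightrightarrows A$ is a finite group scheme over $A$ that is trivial over $A_0$. By Nakayama's lemma it is trivial. Thus $B\to Q$ is a monomorphism, and by (1) it is an isomorphism. So $U=[A/B]$ is a proper quasi-finite algebraic space over $T$, hence finite.

For (3), above each point of $T$ there is a point of $U$ that specializes into $U_0$. Such a point lies in the open image of $A$.
\end{proof}

Taking for $T$ the spectrum of a separably closed field, and using descent, we see that every quasi-finite stack of finite presentation over a field is proper.

\begin{proposition}\label{P:weil}
Let $T$ be a scheme and let $V\to T$ be nearly proper. If $E\to V$ is representable, \'etale and of finite presentation, then the Weil restriction $\WR_{V/T}(E)$ is an algebraic space that is \'etale and of finite presentation over $T$.
\end{proposition}
\begin{proof}
The Weil restriction is a sheaf, and the claim is \'etale local on $T$. Suppose first that $v\colon V\to T$ is finite. \'Etale algebraic spaces of finite presentation over a scheme correspond to constructible sheaves of sets \cite[IX.2.7]{SGA4}. The sheaf $v_*E$ is constructible \cite[IX.2.14]{SGA4}, and its formation commutes with arbitrary base change \cite[VIII.5.6]{SGA4}. So the corresponding algebraic space represents $\WR_{V/T}(E)$.

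In general we use Lemma~\ref{L:finite}(1) and a limit argument. \'Etale locally on $T$, there are fppf coverings $A\to V$ and $B\to A\times_VA$ with $A$ and $B$ finite and of finite presentation over $T$. By descent, $\WR_{V/T}(E)$ is the equalizer of
\[
\WR_{A/T}(E\times_VA)\rightrightarrows\WR_{B/T}(E\times_VB).
\]
\'Etale algebraic spaces of finite presentation over $T$ are closed under finite limits.
\end{proof}

\section{The Hilbert stack of nearly proper families}\label{S:hilb}

Let $u\colon U\to X$ be a quasi-finite morphism of finite presentation between algebraic stacks. For an $X$-scheme $T$, let $\HH_{U/X}(T)$ be the groupoid of representable \'etale morphisms $V\to U_T$ of finite presentation such that $V\to T$ is nearly proper. These conditions are stable under base change and fppf local on $T$. Representable morphisms satisfy effective fppf descent, so $\HH_{U/X}$ is an fppf stack over $X$. Its formation commutes with base change on $X$.

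\begin{example}
Let $X=\mathbb{A}^1_k$, let $i$ be the inclusion of the origin, and let $U=B(i_*\Z/2)$. By \cite[Ex.~5.3]{HR}, the identity of the fiber $U_0$ has no proper flat extension over $k[[x]]$ that is representable over $U$. So the usual Hilbert stack is not algebraic. Giving up representability yields the extension $B(\Z/2)\to U$, which has non-trivial $2$-automorphisms away from the origin and leads to a $2$-stack. We keep representability and use the nearly proper extension $\mathrm{id}\colon U\to U$.
\end{example}

\begin{theorem}\label{T:hilb}
The stack $\HH=\HH_{U/X}$ is algebraic, and $\HH\to X$ is \'etale and quasi-separated.
\end{theorem}
\begin{proof}
For $V_1,V_2\in\HH(T)$, the sheaf of $U_T$-morphisms from $V_1$ to $V_2$ is
\[
\underline{\Hom}(V_1,V_2)=\WR_{V_1/T}(V_1\times_{U_T}V_2).
\]
By Proposition~\ref{P:weil}, this is an \'etale algebraic space of finite presentation over $T$. The same is then true of $\underline{\Isom}(V_1,V_2)$, which is the fiber over $(\mathrm{id},\mathrm{id})$ of the composition map
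\[
\underline{\Hom}(V_1,V_2)\times_T\underline{\Hom}(V_2,V_1)\to\underline{\Hom}(V_1,V_1)\times_T\underline{\Hom}(V_2,V_2).
\]
So $\Delta_{\HH/X}$ is representable, \'etale and of finite presentation.

The remaining claims are smooth local on $X$, so let $X$ be affine. Let $\xi\colon\spec\Omega\to\HH$ be a point with $\Omega$ algebraically closed, given by $V_\Omega\to U_\Omega$. We claim that $\xi$ factors through an $X$-morphism $X'\to\HH$ with $X'$ affine and \'etale over $X$.

Let $T$ be the strict henselization of $X$ at $\spec\Omega\to X$, and take $[A/B]\to U_T$ as in Lemma~\ref{L:finite}. Then $U_\Omega=[A_\Omega/B_\Omega]$. As $A_\Omega$ is artinian, $V_\Omega$ amounts to a finite \'etale $A_\Omega$-scheme with a descent datum. For every finite $T$-scheme $F$, both $F$ and $F_\Omega$ are disjoint unions of strictly henselian local schemes, and $F_\Omega\to F$ is bijective on connected components. So pullback identifies their categories of finite \'etale schemes. Applying this to $A$, $B$ and $B\times_AB$, we extend $V_\Omega$ to a finite \'etale morphism $V'\to[A/B]$. The stack $V'$ is proper over $T$ and \'etale over $U_T$.

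By a limit argument, $V'$ comes from an affine \'etale neighborhood $X'$ of $\spec\Omega\to X$. That is, there is an \'etale morphism $V''\to U_{X'}$ of finite presentation, with $V''\to X'$ proper, whose fiber over $\Omega$ is $V_\Omega\to U_\Omega$. Let $V''\to V\to U_{X'}$ be its canonical factorization. By Lemma~\ref{L:quot}, $V\in\HH(X')$. Since $V_\Omega\to U_\Omega$ is already representable, the fiber of $V$ over $\Omega$ is $V_\Omega$. This proves the claim.

Every $X$-morphism $X'\to\HH$ with $X'$ an \'etale $X$-scheme is representable and \'etale, because $\Delta_{\HH/X}$ is so. By the claim, the disjoint union of all of these with $X'$ affine is surjective. Hence $\HH$ is algebraic and \'etale over $X$.
\end{proof}

\begin{lemma}\label{L:open}
Let $v\colon\VV\to\HH_{U/X}$ be the universal family, and let $\xi$ be a geometric point of $\HH_{U/X}$, given by $V_\Omega\to U_\Omega$.
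\begin{enumerate}
\item If $u$ is a qfh covering and $V_\Omega\to U_\Omega$ is surjective, then $v$ is surjective over an open neighborhood of $\xi$.
\item If $V_\Omega$ is a scheme, then $v$ is finite over an open neighborhood of $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift $\xi$ to a smooth chart of $\HH_{U/X}$. Let $T$ be the strict henselization of the chart at that point, and let $V\to U_T$ be the induced family. Both properties are smooth local on the target. By a limit argument, it is therefore enough to show that $V\to T$ is surjective, respectively finite. In case (1), above each point of $T$ there is a point of $U_T$ that specializes into the closed fiber. It lies in the image of $V$, which is open and contains that fiber. Case (2) is Lemma~\ref{L:finite}(2).
\end{proof}

\section{Non-separated presentations}

Following \cite[Defn.~3.1]{HR}, an \'etale morphism $W\to X$ of quasi-separated stacks is a \emph{Nisnevich covering} if each residual gerbe $\mathcal{G}_x$ of $X$ is the isomorphic image of a residual gerbe of $W$. We need two results of Hall and Rydh.

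\begin{lemma}\label{L:nis}
Let $X$ be quasi-compact and quasi-separated, and let $p\colon W\to X$ be a Nisnevich covering.
\begin{enumerate}
\item Some quasi-compact open substack of $W$ is a Nisnevich covering of $X$.
\item Suppose that $p$ lies in $\E$ and that $\D\subseteq\E$ satisfies \textup{(D1)} and \textup{(D3)}. If $W\in\D$, then $X\in\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Prop.~3.3]{HR}, $X$ has a finite filtration by quasi-compact opens such that $p$ has a monomorphic section over each reduced stratum. Any quasi-compact open containing these sections satisfies (1). Part (2) is \cite[Lem.~3.4]{HR}, applied to the objects of $\STACK_{\mathrm{fp,\acute{e}t}/X}$ that lie in $\D$.
\end{proof}

The following theorem is the analogue of \cite[Thm.~6.1]{HR} for coverings that need not be flat or have separated diagonal.

\begin{theorem}\label{T:pres}
Let $u\colon U\to X$ be a qfh covering of a quasi-compact and quasi-separated algebraic stack. Consider $2$-commutative squares
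\[
\xymatrix{V\ar[r]^q\ar[d]_v & U\ar[d]^u\\ W\ar[r]^p & X}
\]
in which $p$ and $q$ are \'etale of finite presentation, $p$ and $v$ are surjective, and $V\to U\times_XW$ is representable and \'etale.
\begin{enumerate}
\item There is such a square with $p$ a Nisnevich covering and $v$ nearly proper. In it, $v$ is flat if $u$ is flat, \'etale if $u$ is \'etale, proper if $u$ has separated diagonal, and finite if $u$ is representable.
\item If $u$ has unramified diagonal, there is also such a square with $v$ finite.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases $W$ will be a quasi-compact open substack of $\HH=\HH_{U/X}$, and $V$ will be the restriction of the universal family. By Theorem~\ref{T:hilb}, $p$ and $q$ are then \'etale of finite presentation.

(1) Let $x\in|X|$. The residual gerbe $\mathcal{G}_x$ has an fppf covering by the spectrum of a field, so $U\times_X\mathcal{G}_x\to\mathcal{G}_x$ is proper. The identity of $U\times_X\mathcal{G}_x$ thus defines an $X$-morphism $s_x\colon\mathcal{G}_x\to\HH$. The family $\mathrm{id}\colon U_T\to U_T$ has no non-trivial automorphisms, so $s_x$ is a monomorphism. It therefore identifies $\mathcal{G}_x$ with a residual gerbe of $\HH$.

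Let $\HH'\subseteq\HH$ be the largest open substack over which the universal family is surjective. By Lemma~\ref{L:open}(1), it contains the image of every $s_x$. So $\HH'\to X$ is a Nisnevich covering, and Lemma~\ref{L:nis}(1) gives $W$. The remaining assertions hold because $v$ is the composition of a representable \'etale morphism and a base change of $u$.

(2) Each geometric fiber $U_\Omega$ is a Deligne--Mumford stack, so it has an \'etale covering by a finite $\Omega$-scheme. This covering is a point of $\HH$. By Lemma~\ref{L:open}, the universal family is finite and surjective over a neighborhood of it. The union of these neighborhoods surjects onto $X$. Let $W$ be a quasi-compact open substack of the union that still surjects onto $X$.
\end{proof}

\begin{remark}\label{R:qfh}
Let $t\colon T'\to S$ be any object of $\E=\STACK_{\mathrm{fp,qf}/S}$. Let $\D$ consist of those $X$ for which $T'\times_SX\to X$ is a qfh covering. Then $\D$ contains $T'$ and satisfies (D1). If $X'\to X$ is a qfh covering and $X'\in\D$, then the qfh covering $T'\times_SX'\to X$ factors through $T'\times_SX$, so $X\in\D$. This gives (D2$^+$) and (D3). Hence the conclusion of Theorem~\ref{T:A} holds for $t$ only if $t$ is a qfh covering.
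\end{remark}

\section{Elementary gerbes}

Let $X$ be quasi-compact and quasi-separated, and let $i\colon Z\to X$ be a closed immersion with quasi-compact complement. For a stack $Z'$ over $Z$, let $i_*Z'$ be the stack over $X$ given by $T\mapsto\Hom_Z(T\times_XZ,Z')$. It restricts to $Z'$ over $Z$, and $i_*Z'\to X$ is an isomorphism over $X\setminus Z$.

\begin{lemma}\label{L:push}
\begin{enumerate}
\item If $Z'\to Z$ is representable, \'etale and of finite presentation, then so is $i_*Z'\to X$.
\item If $Z'\to Z$ is a gerbe banded by $\Z/\ell$, then $i_*Z'$ is an algebraic stack, and $i_*Z'\to X$ is a nearly proper \'etale gerbe.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $X$ is affine. In (1), the direct image of the sheaf defined by $Z'$ is constructible, since it is so on the constructible subsets $Z$ and $X\setminus Z$. Its formation commutes with base change, so the associated algebraic space represents $i_*Z'$.

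For (2), recall that every \'etale covering of a closed subscheme is refined by the restriction of an \'etale covering of the ambient scheme. So we may assume that $Z'=B(\Z/\ell)$. The same fact, applied to $T\times_XZ\subseteq T$, shows that the fully faithful map $B(i_*\Z/\ell)\to i_*B(\Z/\ell)$ is an equivalence. The group $i_*\Z/\ell$ is \'etale and of finite presentation over $X$ by (1). It is universally closed because it is a quotient of the constant group $\Z/\ell$.
\end{proof}

\begin{lemma}\label{L:tower}
Let $\Gamma$ be a finite group and let $Y\to Z$ be a gerbe that is locally isomorphic to $B\Gamma$. There exist a tower
\[
Z_n\to\dots\to Z_1\to Z_0\to Z
\]
and a $Z$-morphism $Z_n\to Y$ with the following properties. The map $Z_0\to Z$ is a representable \'etale surjection of finite presentation, and each $Z_{m+1}\to Z_m$ is a gerbe banded by a constant group of prime order.
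\end{lemma}
\begin{proof}
Let $P\to Y$ be the $\Aut(\Gamma)$-torsor of pairs $(y,\theta)$, where $\theta$ is an isomorphism from $\Gamma$ to the group of automorphisms of $y$ over $Z$. An automorphism of $y$ preserves $\theta$ exactly when it is central. So $\theta$ identifies the inertia of $P\to Z$ with the center $C$ of $\Gamma$. In the canonical factorization $P\to Z_0\to Z$, the first map is therefore a gerbe banded by $C$. Choose a composition series $C=C_0\supseteq\dots\supseteq C_n=0$, and let $Z_m\to Z_0$ be the induced gerbe banded by $C/C_m$. Then $Z_n=P$, and $Z_{m+1}\to Z_m$ is banded by $C_m/C_{m+1}$.
\end{proof}

\begin{proposition}\label{P:etale}
Let $\D\subseteq\E$ satisfy \textup{(D1)}, \textup{(D2$^-$)}, \textup{(D3)}, and \textup{(D4$_\ell$)} for all primes $\ell$. If $W\to X$ is an \'etale surjection in $\E$ and $W\in\D$, then $X\in\D$.
\end{proposition}
\begin{proof}
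The representable case is part of Theorem~\ref{T:A}. By the canonical factorization, we may thus assume that $W\to X$ is a gerbe. Then $|W|=|X|$.

A representable \'etale morphism of finite presentation becomes finite over the strata of a finite filtration by quasi-compact opens \cite[\S4]{Ryd11}. Apply this to the inertia $I_{W/X}\to W$, and refine the filtration according to the isomorphism type of the fibers. We obtain a finite filtration of $X$ by quasi-compact opens such that, over each reduced stratum, $W$ is locally $B\Gamma$ for a fixed finite group $\Gamma$. By (D1) and induction on the length, we may assume that the closed stratum $Z$ has complement $X^\circ\in\D$.

Take the tower of Lemma~\ref{L:tower} for $W\times_XZ\to Z$. Let $X_0$ be the direct image of $Z_0$ along $Z\hookrightarrow X$. Inductively, let $X_{m+1}$ be the direct image of $Z_{m+1}$ along $Z_m\hookrightarrow X_m$. Then $Z_m=X_m\times_XZ$ and $X_m\setminus Z_m=X^\circ$. Each $X_{m+1}\to X_m$ is an elementary gerbe, and $X_0\to X$ is a representable \'etale surjection. So it suffices to prove that $X_n\in\D$.

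The map $Z_n\to W$ gives a section $\sigma\colon Z_n\to W\times_XZ_n$. Being a base change of $\Delta_{W/X}$, it is representable, \'etale and of finite presentation. Let $W'\to W\times_XX_n$ be the direct image of $\sigma$ along $W\times_XZ_n\hookrightarrow W\times_XX_n$. Then $W'$ is \'etale and of finite presentation over $W$, so $W'\in\D$. The \'etale morphism $W'\to X_n$ is an isomorphism over $Z_n$, whose complement $X^\circ$ is in $\D$. By (D3), $X_n\in\D$.
\end{proof}

\section{Failure of d\'evissage by proper coverings}\label{S:counter}

In this section we prove Theorem~\ref{T:C}. The group $G$ will be a degeneration of $\SL_2$ whose special fiber has a non-trivial character. Taking an $\ell$th root of this character near the special fiber gives a non-separated central extension of $G$. Proper coverings cannot produce this extension, because they are controlled by the generic fiber, which is simply connected.

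If $\Lambda=\Z$, put $\pi=\ell$. In both cases $\ell$ is invertible in $\Lambda[1/\pi]$. Put $\tau=\ell^2\pi$ and
\[
G=\spec\Lambda[a,b,c,d]/(ad-\tau bc-1).
\]
Multiplication of the matrices $\left(\begin{smallmatrix}a&b\\ \tau c&d\end{smallmatrix}\right)$ makes $G$ a group scheme, with
\begin{equation}\label{E:a}
a(gg')=a(g)a(g')+\tau\, b(g)c(g').
\end{equation}
It is covered by the opens $G_{\Lambda[1/\pi]}\cong\SL_{2,\Lambda[1/\pi]}$ and $G^\circ=\{a\neq0\}\cong\mathbb{G}_m\times\mathbb{A}^2$, so it is smooth.

For a $\Lambda$-algebra $C$, let $C^h$ be its henselization along $\pi C$. If $g\in G(C)$, then $a(g)$ is a unit in $C^h$. Define
\[
\widetilde G(C)=\{(g,\alpha)\in G(C)\times C^h:\alpha^\ell=a(g)\}.
\]
Let $N\subseteq\mu_{\ell,\Lambda}$ be the subgroup functor of roots of unity that equal $1$ on a neighborhood of the locus $\pi=0$. It is represented by $\spec\Lambda\amalg(\mu_\ell\setminus\{1\})_{\Lambda[1/\pi]}$, which is \'etale and of finite presentation over $\Lambda$. The non-separated group $\mu_\ell/N$ also appears in the examples of \cite[\S2]{Ryd11}.

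\begin{lemma}\label{L:ext}
The functor $\widetilde G$ has the structure of a group algebraic space such that
\begin{enumerate}
\item $\widetilde G\to G$ is a faithfully flat homomorphism of finite presentation with kernel $\mu_\ell/N$; and
\item $(g,\alpha)(g',\alpha')=(gg',\alpha\alpha')$ whenever $b(g)c(g')=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first construct the group law. The polynomial
\[
\psi(z)=\frac{(1+\ell\pi z)^\ell-1}{\tau}=z+\sum_{j=2}^{\ell}\binom{\ell}{j}\ell^{j-2}\pi^{j-1}z^j\in\Lambda[z]
\]
is congruent to $z$ modulo $\pi$. The endomorphism of $\mathbb{A}^1_\Lambda$ that it defines is thus \'etale along $\pi=0$ and restricts to the identity there. Hence $\psi\colon C^h\to C^h$ is bijective for every $C$. For $g,g'\in G(C)$, put
\[
\gamma(g,g')=1+\ell\pi\,\psi^{-1}\Bigl(\frac{b(g)c(g')}{a(g)a(g')}\Bigr)\in C^h.
\]
This is functorial in $C$, and equals $1$ if $b(g)c(g')=0$. By \eqref{E:a}, we have $\gamma(g,g')^\ell=a(gg')a(g)^{-1}a(g')^{-1}$. We claim that
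\[
\gamma(g,g')\,\gamma(gg',g'')=\gamma(g,g'g'')\,\gamma(g',g'').
\]
It suffices to check the universal case $\spec C=G^3$, in which $C^h$ is flat over $\Lambda$. The two sides have the form $1+\ell\pi z$ and $1+\ell\pi z'$, and they have the same $\ell$th power. So $\tau\psi(z)=\tau\psi(z')$, whence $z=z'$. It follows that
\[
(g,\alpha)(g',\alpha')=(gg',\alpha\alpha'\gamma(g,g'))
\]
is an associative law on $\widetilde G(C)$ with unit $(1,1)$. The element $(g,\alpha)$ has the right inverse $(g^{-1},\alpha^{-1}\gamma(g,g^{-1})^{-1})$. So $\widetilde G$ is a group functor satisfying (2).

For representability, fix $g\in G(C)$. Let $\mathcal{P}$ be the sheaf of $\ell$th roots of $a(g)$ on the small \'etale site of $\spec C$, and let $i$ be the inclusion of $\spec C/\pi C$. For a henselian pair, the global sections of an \'etale sheaf of sets agree with those of its restriction to the closed subscheme \cite[Tag~09ZH]{SP}. So the fiber of $\widetilde G(C)$ over $g$ is $\Gamma(\spec C,i_*i^{-1}\mathcal{P})$. In particular, $\widetilde G$ is an \'etale sheaf, and $\widetilde G\to G$ is an isomorphism over $\Lambda[1/\pi]$.

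Let $P\to G^\circ$ be the $\mu_\ell$-torsor $\alpha^\ell=a$. The natural map $P\to\widetilde G$ is $N$-invariant. If $g\in G^\circ(C)$, then $\mathcal{P}/N\to i_*i^{-1}\mathcal{P}$ is bijective on stalks. Indeed, where $\pi=0$ the stalk of $N$ is trivial, and elsewhere both stalks are singletons. Hence $\widetilde G\times_GG^\circ=P/N$. This is the quotient of a scheme by a free action of a finitely presented \'etale group. So it is an algebraic space, faithfully flat and of finite presentation over $G^\circ$. Its fiber over the unit is $\mu_\ell/N$.
\end{proof}

Put $S=BG$ and $T'=B\widetilde G$, and let $t\colon T'\to S$ be the induced morphism. Its pullback to $\spec\Lambda$ is $B(\mu_\ell/N)$. So $t$ is quasi-finite, faithfully flat and of finite presentation. It is \'etale if $\Lambda=k[\pi]$.

Let $K$ be an algebraic closure of the fraction field of $\Lambda$. Let $\Orb\subseteq K$ be a valuation ring of $K$ dominating $\Lambda_{(\pi)}$. It is strictly henselian, and its residue field $\kappa$ is algebraically closed. Every qfh covering of $\spec\Orb$ has a section: by Lemma~\ref{L:finite}(3) it is refined by a finite surjection, which has a $K$-point and hence an $\Orb$-point.

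Let $M\cong\Q_\ell/\Z_\ell$ be the abstract group of $\ell$-power roots of unity in $\Orb$, and let
\[
\delta\colon M\to G(\Orb),\qquad\zeta\mapsto\left(\begin{smallmatrix}\zeta&0\\0&\zeta^{-1}\end{smallmatrix}\right).
\]
Let $e\in S(\Orb)$ be the trivial torsor, so that $\Aut(e)=G(\Orb)$. A \emph{marking} of an $S$-stack $Y$ is a pair $(y,\varphi)$ as follows. The object $y\in Y(\Orb)$ comes with an isomorphism from its image in $S(\Orb)$ to $e$, and $\varphi\colon M\to\Aut_Y(y)$ is a homomorphism lifting $\delta$. Over $K$, such homomorphisms exist and are unique.

\begin{lemma}\label{L:generic}
Let $Y\to S$ be quasi-finite and of finite presentation, and let $y\in Y(K)$ be a lift of $e_K$. Then $\delta_K\colon M\to\SL_2(K)$ lifts uniquely to a homomorphism $M\to\Aut_Y(y)$.
\end{lemma}
\begin{proof}
Let $H$ be the automorphism group scheme of $y$; it is of finite type over $K$. The homomorphism $H\to\SL_{2,K}$ has finite kernel. Distinct cosets of the image of $H(K)$ give distinct $K$-points of the fiber of $Y\to S$ over $e_K$, so this image has finite index. Thus $H_1=(H^0)_{\mathrm{red}}\to\SL_{2,K}$ is surjective, with a finite kernel $F$. The \'etale isogeny $H_1/F^0\to\SL_{2,K}$ has connected source, so it is central. It is an isomorphism because $\SL_2$ is simply connected. Hence $H_1(K)\to\SL_2(K)$ is bijective, which gives existence. For uniqueness, $M$ is divisible, so every homomorphism $M\to H(K)$ lands in the normal subgroup $H_1(K)$ of finite index.
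\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
We have already seen (3). Let $\D\subseteq\STACK_{\mathrm{fp,qf}/S}$ consist of the stacks that have no marking. Clearly $S\notin\D$.

Suppose that $(y,\varphi)$ is a marking of $T'$. Lifts of $e$ to $T'$ correspond to $(\mu_\ell/N)$-torsors over $\Orb$. These are qfh coverings, hence trivial. So we may assume that $y$ is the trivial lift, and then $\varphi(\zeta)=(\delta(\zeta),s(\zeta))\in\widetilde G(\Orb)$ with $s(\zeta)^\ell=\zeta$. By Lemma~\ref{L:ext}(2), $s\colon M\to\Orb^\times$ is a homomorphism. For $\zeta$ of order $\ell$ we get $\zeta=s(\zeta^\ell)=1$, which is absurd. So $T'\in\D$, and (1) holds.

Now let $f\colon X'\to X$ be a morphism of $\STACK_{\mathrm{fp,qf}/S}$. A marking of $X'$ induces one of $X$, so (D1) holds, even for arbitrary $f$. For the other conditions, we start with a marking $(x,\varphi)$ of $X$ and lift it.

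Suppose that $f$ is proper and surjective. It is a qfh covering, so $x$ lifts to some $x'\in X'(\Orb)$. The map $\underline{\Aut}(x')\to\underline{\Aut}(x)$ is a base change of $\Delta_f$, so it is finite. By the valuative criterion,
\[
\Aut(x')=\Aut(x)\times_{\Aut(x_K)}\Aut(x'_K).
\]
Lemma~\ref{L:generic} gives a lift $M\to\Aut(x'_K)$ of $\delta_K$. By uniqueness, its image in $\Aut(x_K)$ is $\varphi_K$. So $\varphi$ lifts to $\Aut(x')$. This proves (D2).

In the remaining cases $f$ is \'etale. By \eqref{E:hensel}, to mark $X'$ it is enough to lift the reduction $(x_\kappa,\varphi_\kappa)$ to $X'(\kappa)$.

Let $f$ be an isomorphism over the complement of $U\subseteq X$. If $x_\kappa$ lies in $U$, then so does $x$, and $U$ has a marking. Otherwise $(x_\kappa,\varphi_\kappa)$ lifts to $X'$. This proves (D3).

Let $f$ be an elementary $\ell'$-gerbe with $\ell'\neq\ell$, and choose a lift $x'_\kappa$ of $x_\kappa$. Then $\Aut(x'_\kappa)$ is a central extension of $\Aut(x_\kappa)$ by a group of order $1$ or $\ell'$. Its pullback along $\varphi_\kappa$ splits uniquely over each finite subgroup of $M$, and hence over $M$. This proves (D4$_{\ell'}$) and completes (2).

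Finally, let $\Lambda=\Z$ and let $f$ be an \'etale surjection. Then $\kappa$ has characteristic $\ell$, so $\delta_\kappa$ is trivial. Thus $\varphi_\kappa$ lands in the kernel of $\Aut(x_\kappa)\to G(\kappa)$, which is finite. As $M$ is divisible, $\varphi_\kappa$ is trivial, and it lifts at any point of $X'(\kappa)$ above $x_\kappa$. This proves (4).
\end{proof}

\begin{remark}
The example in Theorem~\ref{T:C}(4) has mixed characteristic. We do not prove that the hypothesis on the diagonal in Theorem~\ref{T:B} is needed for stacks over $\mathbb{F}_p$.
\end{remark}

\section{Applications}

We conclude by relating these results to the local structure of stacks. First, a non-separated diagonal cannot always be removed by passing to a quasi-finite covering.

\begin{corollary}
Over every field there is a smooth, finitely presented algebraic stack with affine stabilizers that has no qfh covering by a stack with separated diagonal. In particular, it has no \'etale covering by a stack of the form $[Y/\mathrm{GL}_n]$, with $Y$ an algebraic space.
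\end{corollary}
\begin{proof}
Take $T'=B\widetilde G$ with $\Lambda=k[\pi]$. It is \'etale and of finite presentation over $BG$, so it is smooth with affine stabilizers. Suppose that $Y\to T'$ is a qfh covering and that $Y$ has separated diagonal. Then $Y\to S$ is a qfh covering with separated diagonal. As $Y$ maps to $T'$, it has no marking, so $Y\in\D$. Theorem~\ref{T:A} gives $S\in\D$, a contradiction. For the last assertion, quotients by $\mathrm{GL}_n$ have separated diagonal, and we may pass to a quasi-compact open substack that still covers $T'$.
\end{proof}

Under a reductivity hypothesis such coverings do exist, and (D2) suffices. This follows by combining \cite[Thm.~6.1]{HR} with the local structure theorem of Alper, Hall, Halpern-Leistner and Rydh.

\begin{proposition}\label{P:reductive}
Let $t\colon T'\to T$ be a flat surjection in $\E$. Suppose that $T$ has affine stabilizers, and that at every closed point the reduced identity component of the geometric stabilizer is linearly reductive. If $\D\subseteq\E$ satisfies \textup{(D1)}, \textup{(D2)} and \textup{(D3)} and contains $T'$, then it contains $T$.
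\end{proposition}
\begin{proof}
Let $x\in|T|$ be closed and let $x'\in|T'|$ lie above it. On geometric stabilizers, $t$ induces homomorphisms with finite kernel and image of finite index. So $T'$ has affine stabilizers, and the reduced identity component of the geometric stabilizer at $x'$ is linearly reductive. Hence there is a finite flat morphism $f_0\colon BH\to\mathcal{G}_{x'}$, where $H$ is a smooth linearly reductive group over a finite extension of the residue field. Its source and target are regular, so $f_0$ is syntomic.

We now use \cite[Thm.~1.4]{AHHR}. For a quasi-separated stack with affine stabilizers, it extends any syntomic morphism from such a $BH$ to a residual gerbe to a syntomic morphism from a stack of the form $[\spec C/\mathrm{GL}_n]$. Let $f\colon Y\to T'$ be such an extension of $f_0$. The relative dimension of $f$ is locally constant, and the dimension of its relative stabilizers is upper semicontinuous. After replacing $Y$ by a quasi-compact open neighborhood of $BH$, the morphism $f$ is thus quasi-finite, flat and of finite presentation. Both $Y$ and $f$ have separated diagonal.

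By \cite[Thm.~6.1]{HR}, there are an \'etale surjection $W\to f(Y)$ of finite presentation, a proper surjection $V\to W$, and a morphism $V\to Y$ with separated diagonal. So $V$ has separated diagonal, that is, the unit section $V\to I_V$ is a closed immersion. Since $I_V\to I_W$ is proper and $V\to W$ is surjective, the unit section $W\to I_W$ is universally closed, hence a closed immersion. So $W$ has separated diagonal.

The image of $W$ in $T$ is an open neighborhood of $x$. As $x$ varies over the closed points, finitely many of these images cover $T$. Let $T''$ be the disjoint union of the corresponding stacks $W$. Then $T''\in\D$ by (D1), and $T''\to T$ is a flat surjection with separated diagonal. Theorem~\ref{T:A} gives $T\in\D$.
\end{proof}

\end{document}
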